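\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\ensuremath{\mathcal G}}
\newcommand{\HH}{\ensuremath{\mathcal H}}
\newcommand{\sq}{\mathcal S}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cas}[1]{[\![#1]\!]}
\newcommand{\mueq}{\stackrel{\mu}{=}}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\IL}{\mathcal{IL}}
\newcommand{\CIR}{\mathcal{CIR}}
\newcommand{\defL}{\mathit{def}\mathcal L}
\newcommand{\defR}{\mathit{def}\mathcal R}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\Th}{\mathsf{U}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\vt}{\,\vec t}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{The Exact Cost of Eliminating Cuts in a Logic for\\
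Reasoning about Computational Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \G\ that underlies the Abella theorem prover combines generic
quantification and nominal abstraction with inductive and co-inductive
definitions. Its central property is cut-elimination. Derivations in \G\ may
have transfinite height, and the existing proof of this property does not say
how much the height can grow. We determine the growth. For definitions with
$n$ strata and a recursive limit ordinal $\lambda$, heights below
$\omega+\lambda$ become heights below
$\psi_0(\varepsilon_{\Omega_n+\lambda})$, and no smaller bound is valid.
Finite heights remain finite, even in the presence of infinite branching. For
formulas of bounded depth, the rates at which they grow are exactly those of
the provably total functions of $\ID_{n-1}$. The upper bounds hold for all
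sequents and for a class of definitions larger than the one originally
permitted. The lower bounds hold within the original class.
\end{abstract}

\section{Introduction}

The logic \G\ was designed by Gacek, Miller, and Nadathur for reasoning about
formal systems whose objects contain binders \cite{gacek,gmn}. A development
in this logic is organized around lemmas, and each use of a lemma is a cut.
To relate its results to the system under study, one inspects cut-free
derivations. The link between the two activities is the cut-elimination
theorem \cite[Theorem 4.1.6]{gacek}, which is obtained by adapting a
reducibility argument of Tiu and Momigliano \cite{tm}.

That theorem is qualitative. One rule of \G\ has a premise for every solution
of a unification problem, so the height of a derivation is an ordinal. The
theorem gives no bound on this ordinal after cuts are removed, and it does
not tell us whether a finite height stays finite. In this paper we prove
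cut-elimination with optimal bounds.

\subsection{The Contributions of this Paper}

The bounds depend on the number $n\ge1$ of \emph{strata} in a definition,
that is, on how many layers of defined predicates are built on one another.
We write $\ID_k$ for the theory of $k$ times iterated inductive definitions,
with $\ID_0$ being Peano arithmetic. The collapsing function $\psi_0$ is
defined in Section~\ref{sec:ord}.

\begin{enumerate}
\item Let $\lambda$ be a countable limit ordinal. A sequent with a derivation
of height less than $\omega+\lambda$ has a cut-free derivation of height less
than
\[\kappa_n(\lambda)=\psi_0(\varepsilon_{\Omega_n+\lambda})\]
(Theorem~\ref{thm:upper}). Nothing is assumed about the sequent, the cut
formulas, or the invariants.

\item For every $n$ and every recursive limit $\lambda$, this bound cannot be
lowered (Theorem~\ref{thm:lower}).

\item A sequent with a derivation of finite height has a cut-free derivation
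of finite height. For formulas of bounded depth, the increase is bounded by a
provably total function of $\ID_{n-1}$ (Theorem~\ref{thm:finite}). Every such
rate of growth is reached (Theorem~\ref{thm:finlower}).
\end{enumerate}

Over a recursive signature, derivability is given by an arithmetical
inductive definition, so only recursive heights are ever needed. These
results therefore cover every limit threshold that matters. The upper bounds
also admit mutual recursion and recursion that is positive but not strictly
positive, both of which are excluded in \cite{gacek}.

Our method is local predicativity, due to Pohlers, in the form given to it by
Buchholz \cite{bfps,bu92}. That method normally yields cut-free derivations
only for sequents of a restricted polarity, and yields them in an auxiliary
calculus. We need derivations of arbitrary sequents in \G\ itself. To get
them, we keep each defined predicate, with its own rules, alongside its
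ordinal approximations, and we start the approximations from that predicate.

\subsection{Overview of the Paper}

Section~\ref{sec:logic} recalls the logic. Section~\ref{sec:stages} embeds it
in a calculus with ordinal stages. Section~\ref{sec:upper} eliminates cuts
there and derives the upper bounds, and Section~\ref{sec:lower} shows that
they are optimal. We discuss related work in Section~\ref{sec:related} and
remaining questions in Section~\ref{sec:future}.

\section{The Meta-logic and its Derivations}\label{sec:logic}

This section presents \G\ and the definitions that we allow. It then shows
that a derivation of finite height needs only formulas of bounded depth,
although it may have infinitely many branches.

\subsection{The Syntax and the Rules}

Terms are simply typed $\lambda$-terms, taken modulo $\alpha\beta\eta$, over
constants, variables, and \emph{nominal constants}. The types of variables,
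nominal constants, and arguments of predicates do not contain the type $o$ of
formulas. Formulas are built with $\land,\lor,\supset,\forall,\exists,\nabla$
from $\top$, $\bot$, atoms $p\vt$, and nominal abstractions $s\unrhd t$. The
\emph{depth} of a formula is the nesting depth of its binary connectives and
quantifiers.

We write $A\approx B$ if $A$ and $B$ differ by a permutation of nominal
constants. The formula $A\cas\theta$ is obtained by renaming the nominal
constants of $A$ apart from those of the substitution $\theta$ and then
applying $\theta$. The formula $s\unrhd t$ \emph{holds} if $s$ converts to
$\lambda\vec c.t$ for some distinct nominal constants $\vec c$. When $s$ and
$t$ have the same type it is written $s=t$. A \emph{solution} of $s\unrhd t$
is a $\theta$ for which $(s\unrhd t)\cas\theta$ holds.

A sequent $\Gamma\lra C$ has a finite multiset $\Gamma$ of assumptions and a
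signature of eigenvariables, which we leave implicit. The core rules are cut,
contraction, the intuitionistic rules for the connectives, the rule $id$ that
proves $\Gamma,A\lra B$ when $A\approx B$, and the following quantifier
rules. The rules $\forall\LL$ and $\exists\RR$ instantiate the quantifier
with a term. The rules $\forall\RR$ and $\exists\LL$ instantiate it with
$h\,\vec c$, where $h$ is a new eigenvariable and $\vec c$ lists the nominal
constants of the formula. Both rules for $\nabla$ instantiate it with a
nominal constant that is not in the formula. The rules for nominal
abstraction are
\[
\frac{\{\Gamma\cas\theta\lra C\cas\theta\mid\theta\text{ a solution of }s\unrhd t\}}
     {\Gamma,s\unrhd t\lra C}\ {\unrhd}\LL
\qquad
\frac{s\unrhd t\text{ holds}}{\Gamma\lra s\unrhd t}\ {\unrhd}\RR.
\]

A \emph{definition} assigns to each of finitely many predicates $p$ a body
$B_p$. This is a closed term of the same type as $p$ that has no nominal
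constants and may mention $p$. A defined predicate may be marked as inductive
or as co-inductive. Writing $B_p[S]$ for the result of replacing $p$ by $S$
in $B_p$, the associated rules are
\[
\frac{\Gamma,B_p\vt\lra C}{\Gamma,p\vt\lra C}\ \defL
\qquad
\frac{\Gamma\lra B_p\vt}{\Gamma\lra p\vt}\ \defR
\]
\[
\frac{B_p[S]\,\vec x\lra S\,\vec x\qquad\Gamma,S\vt\lra C}{\Gamma,p\vt\lra C}\ \IL
\qquad
\frac{\Gamma\lra S\vt\qquad S\,\vec x\lra B_p[S]\,\vec x}{\Gamma\lra p\vt}\ \CIR.
\]
The last two require $p$ to be inductive and co-inductive, respectively, and
$S$ to be closed and without nominal constants. We call the premise that
mentions $\vec x$ the \emph{invariant premise}.

\begin{definition}\label{def:strata}
A definition \emph{has $n$ strata} if its predicates can be divided into $n$
ordered classes such that every defined predicate $q$ occurring in $B_p$
either lies in a lower class than $p$, or satisfies the following: it lies in
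the class of $p$, it occurs only positively in $B_p$, and it is co-inductive
if and only if $p$ is.
\end{definition}

An occurrence is positive if it is to the left of an even number of
implications. The definitions allowed in \cite{gacek}, which we call
\emph{strictly stratified}, are those where $B_p$ mentions only lower
predicates and $p$ itself, the latter never to the left of an implication. We
fix a number $d_0$ that exceeds the depth of every $B_p\,\vec x$.

The \emph{height} of a derivation is $1$ if its last rule has no premises,
and otherwise the least ordinal above the heights of its premise derivations.
We use three facts from \cite[Lemmas 4.1.2--4.1.4]{gacek}: derivability is
preserved by weakening, by replacing formulas with $\approx$-equivalent ones,
and by applying $\cas\theta$ to a sequent. In each case every inference is
turned into an instance of the same rule, so the height does not increase and
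no cut is created. The same is true of enlarging the signature.

It is convenient to let $\vec c$ in $\forall\RR$ and $\exists\LL$ contain
additional nominal constants. This changes no heights, because the additional
constants can be removed by a substitution for $h$
\cite[Corollary 4.1.5]{gacek}.

\subsection{Bounding the Depth of Formulas}

\begin{lemma}\label{lem:prune}
A derivation of finite height can be replaced by one of no greater height,
with the same end-sequent, in which the depths of formulas are bounded.
\end{lemma}
\begin{proof}
The \emph{shape} of a formula is its syntax tree with terms and types erased.
Its leaves are $\top$, $\bot$, $\unrhd$, and names of predicates. For a shape
$s$, let the \emph{pruning} $A|s$ be $\top$ if $A$ and $s$ have different
root symbols. Otherwise $A|s$ is $A$ with its immediate subformulas, if any,
pruned by the corresponding subtrees of $s$. Pruning commutes with
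substitutions and permutations, $A|s$ is no deeper than $s$, and $A|s=A$ if
$A$ has shape $s$.

Order the assumptions of an end-sequent and propagate the order upwards,
placing new assumptions last. The \emph{skeleton} of a derivation records
the number of assumptions, the last rule, and the list of skeletons of the
premise derivations. For ${\unrhd}\LL$ it records only the \emph{set} of
these skeletons. The record of a rule includes the position of its principal
assumption, the side chosen in $\land\LL$ or $\lor\RR$, the predicate in a
rule for definitions, and the division of the assumptions in a cut. For a
given finite height and number of assumptions there are finitely many
skeletons.

We claim that for every derivation $\Pi_0$ of finite height there is a $d$
with the following property. If $\Pi$ has the same skeleton as $\Pi_0$, then
the end-sequent of $\Pi$, pruned formula by formula by the shapes in that of
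$\Pi_0$, has a derivation no higher than $\Pi_0$ with formulas of depth at
most $d$. The lemma is the case $\Pi=\Pi_0$.

We argue by induction on the height. Match each premise of $\Pi$ with the
corresponding premise of $\Pi_0$. For ${\unrhd}\LL$, use one premise of
$\Pi_0$, fixed in advance, for each of the finitely many skeletons. Prune
each premise by its match. The pruned premises and conclusion again form an
instance of the rule, for these reasons. A formula that the rule decomposes
has the same root in both derivations. The two formulas related by $id$, the
copies in a contraction, and the two occurrences of a cut formula are pruned
by the same shape. An invariant $S$ is replaced throughout by
$\lambda\vec x.(S\,\vec x\,|s)$, where $s$ is the shape of the invariant in
$\Pi_0$. Finally, pruning adds no nominal constants. Only finitely many
premises of $\Pi_0$ are used, so the induction hypothesis gives a common
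bound $d$.
\end{proof}

\section{A Calculus with Ordinal Stages}\label{sec:stages}

We now describe the calculus \HH\ in which cuts will be eliminated. We first
introduce the ordinals that measure its derivations, then its rules, and then
the translation from \G.

Throughout, $n\ge0$ is fixed and $\lambda$ is $0$ or a countable limit
ordinal. Strata are numbered from $0$ to $n$. Stratum $0$ receives a cheaper
treatment that is useful only for finite heights. It will be empty when we
consider infinite heights.

\subsection{The Collapsing Functions}\label{sec:ord}

Let $\Omega_k=\aleph_k$, so that $\Omega_0=\omega$. Let
$e_0,e_1,\dots,e_\xi,\dots$ enumerate the $\varepsilon$-numbers above
$\Omega_n$. The \emph{constants} are $0,1,\Omega_0,\dots,\Omega_n$ and the
$e_\xi$ with $\xi<\lambda$. We write $\oplus$ for the natural sum. The
following is a variant of Buchholz's functions \cite{bu86}, with constants
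$e_\xi$ as in \cite{rv}.

\begin{definition}
The following are defined by recursion on $\alpha$. The set $C^0(\alpha,X)$
consists of $X$ and the constants. The set $C^{m+1}(\alpha,X)$ consists of
the ordinals $a$, $a+b$, $a\oplus b$, and $\omega^a$ for
$a,b\in C^m(\alpha,X)$, together with $\psi_ja$ for those
$a\in C^m(\alpha,X)$ and $j<n$ with $a<\alpha$ and $a\in C_j(a)$. Their union
is $C^\infty(\alpha,X)$. For $k<n$,
\[C_k(\alpha)=C^\infty(\alpha,\Omega_k),\qquad
\psi_k\alpha=\min\{\beta\mid\beta\notin C_k(\alpha)\}.\]
We call $a$ \emph{$k$-normal} if $a\in C_k(a)$. For $n\ge1$ and $\lambda$ a
limit we put
$\kappa_n(\lambda)=\psi_0e_\lambda=\psi_0(\varepsilon_{\Omega_n+\lambda})$.
\end{definition}

For orientation, $\psi_0e_0$ is the proof-theoretic ordinal of $\ID_n$. When
$n=1$ it is the Bachmann--Howard ordinal.

\begin{lemma}\label{lem:ord}
Let $k<n$.
\begin{enumerate}
\item $\psi_k\alpha$ is an $\varepsilon$-number and
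$\Omega_k<\psi_k\alpha<\Omega_{k+1}$.
\item If $\alpha<\beta$ then $\psi_k\alpha\le\psi_k\beta$, and the inequality
is strict if $\alpha$ is $k$-normal.
\item $C_k(\alpha)\cap\Omega_{k+1}=\psi_k\alpha$.
\item $C_k(\alpha)$ contains the exponents in the Cantor normal forms of its
members. If it contains $\psi_jb$, where $j\ge k$ and $b$ is $j$-normal, then
$b<\alpha$ and $b\in C_k(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $C_k(\alpha)$ has cardinality $\Omega_k$, contains all ordinals
up to and including $\Omega_k$, and is closed under sums and powers of
$\omega$.

(2) We have $C_k(\alpha)\subseteq C_k(\beta)$, and the latter set contains
$\psi_k\alpha$ if $\alpha$ is $k$-normal.

(3) We check by induction on their generation that the members below
$\Omega_{k+1}$ are below $\psi_k\alpha$. Sums and powers are covered by (1),
and values of $\psi_j$ with $j<k$ are below $\Omega_k$. A member $\psi_ka$
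with $a<\alpha$ is at most $\psi_k\alpha$, and differs from it because it is
a member.

(4) The first claim follows by induction on generation. For the second, sums
and powers produce no new $\varepsilon$-numbers, so $\psi_jb$ enters the set
as $\psi_jb'$ for some $j$-normal $b'\in C_k(\alpha)\cap\alpha$. By (2),
$b'=b$.
\end{proof}

Put $T^m=C^m(e_\lambda,\emptyset)$ and $T=T^\infty$. For $n\ge1$ we have
$T=C_0(e_\lambda)$, so $T\cap\Omega_1=\psi_0e_\lambda$. Each member of $T$ is
denoted by a unique finite term. This term is a constant that is an
$\varepsilon$-number, or $\psi_jb$ with $b$ $j$-normal, or the Cantor normal
form of an ordinal that is not an $\varepsilon$-number. By
Lemma~\ref{lem:ord}, the relations $a<b$ and $a\in C_k(b)$ can be computed by
recursion on terms from the ordering of $\lambda$. They are thus recursive if
$\lambda$ is. If $\lambda=0$ they are primitive recursive and each $T^m$ is
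finite.

\subsection{The Rules of the Calculus}

For each $p$ in stratum $k$ and each $\sigma\le\Omega_k$ we add a \emph{stage
predicate} $p^\sigma$ with \emph{index} $\sigma$. We write $p^*$ for
$p^{\Omega_k}$. For a formula or sequent of \G, a star denotes the
replacement of every defined $q$ by $q^*$. The term $B_p^\xi$ is obtained
from $B_p$ by replacing each $q$ in the stratum of $p$ by $q^\xi$ and each
lower $q$ by $q^*$. A formula is \emph{pure} if it contains no defined
predicate of \G. Thus $A^*$ and $B_p^\xi\vt$ are pure.

In \HH, formulas are taken modulo $\approx$, assumptions form sets, and left
rules retain their principal formulas in their premises. The calculus depends
on an ordinal parameter $\delta$ and has the following rules.
\begin{itemize}
\item The rules of \G\ for the connectives, the quantifiers, and $\unrhd$,
the rules $\defL$ and $\defR$, and $id$ for atoms of \G.
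\item The rules $\IL$ and $\CIR$ for invariants in the language of \G. The
invariant premise is replaced by the side condition that it have a cut-free
derivation \emph{in \G} of height at most $\delta$.
\item The cut rule, which infers $\Gamma\lra C$ from $\Gamma\lra A$ and
$\Gamma,A\lra C$, for \emph{pure} $A$ only.
\item The rule $\mathit{rep}$, which infers a sequent from itself
\cite{mints}.
\item The rules in Figure~\ref{fig:stages}.
\end{itemize}

\begin{figure}[t]
If $p$ is not co-inductive:
\[
\frac{}{\Gamma,p\vt\lra p^\sigma\vt}\ \mathit{ax}
\qquad
\frac{\Gamma\lra B_p^\xi\vt}{\Gamma\lra p^\sigma\vt}\ \mathit{some},\ \xi<\sigma
\qquad
\frac{\Gamma\lra B_p^*\vt}{\Gamma\lra p^*\vt}\ \mathit{cl}
\]
\[
\frac{\Gamma,p\vt\lra C\qquad\{\Gamma,B_p^\xi\vt\lra C\}_{\xi<\sigma}}
     {\Gamma,p^\sigma\vt\lra C}\ \mathit{all}
\]
If $p$ is co-inductive:
\[
\frac{}{\Gamma,p^\sigma\vt\lra p\vt}\ \mathit{ax}
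\qquad
\frac{\Gamma,B_p^\xi\vt\lra C}{\Gamma,p^\sigma\vt\lra C}\ \mathit{some},\ \xi<\sigma
\qquad
\frac{\Gamma,B_p^*\vt\lra C}{\Gamma,p^*\vt\lra C}\ \mathit{cl}
\]
\[
\frac{\Gamma\lra p\vt\qquad\{\Gamma\lra B_p^\xi\vt\}_{\xi<\sigma}}
     {\Gamma\lra p^\sigma\vt}\ \mathit{all}
\]
\caption{The rules for stage predicates}\label{fig:stages}
\end{figure}

An occurrence of $p^\sigma$ in a sequent is \emph{existential} if it is
positive and $p$ is not co-inductive, or negative and $p$ is co-inductive.
Here assumptions count as being to the left of an implication. Other
occurrences are \emph{universal}. The rule $\mathit{all}$ acts on universal
occurrences and the other three rules on existential ones.

We next assign ranks. Atoms of \G, nominal abstractions, $\top$, and $\bot$
have rank $0$. A connective or quantifier adds $1$ to the largest rank of an
immediate subformula. For $p$ in stratum $k$,
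\[
\rk(p^\sigma\vt)=d_0\cdot\sigma\quad\text{if }k=0,\qquad
\rk(p^\sigma\vt)=\Omega_{k-1}+\omega^{1+\sigma}\quad\text{if }k>0.
\]
Then $\rk(B_p^\xi\vt)<\rk(p^\sigma\vt)$ for $\xi<\sigma$. The formulas of
rank $\Omega_k$ are exactly the atoms $p^*\vt$ with $p$ in stratum $k$. A
formula of depth $d$ has rank at most $\Omega_n+d$.

\begin{definition}
Let $\Theta$ be a set of ordinals and $1\le m\le\infty$. The relation
$(\gamma,\Theta,m)\vdash^\alpha_\rho\sq$ holds if $\sq$ is the conclusion of
an inference of \HH\ and the following conditions are met.
\begin{enumerate}
\item The ordinal $\alpha$ and the indices in $\sq$ belong to
$C^m(\gamma,\Theta)$, and the formulas of $\sq$ have depth at most $m$.
\item Each premise $\sq'$ satisfies
$(\gamma,\Theta,m^2)\vdash^{\alpha'}_\rho\sq'$ for some $\alpha'<\alpha$. For
the premise of $\mathit{all}$ indexed by $\xi$, the set $\Theta$ is replaced
by $\Theta\cup\{\xi\}$.
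\item In $\mathit{some}$ we have $\xi<\alpha$ and $\xi\in C^m(\gamma,\Theta)$.
In $\mathit{cl}$ for stratum $k$ we have $\Omega_k\le\alpha$. In a cut, the
cut formula has rank less than $\rho$.
\end{enumerate}
We call $(\gamma,\Theta,m)$ the \emph{control}, $\alpha$ the \emph{label},
and $\rho$ the \emph{cut rank}.
\end{definition}

The number $m$ serves only the bounds for finite heights. Elsewhere it will
be $\infty$. The operations in the next lemma are used freely.

\begin{lemma}\label{lem:struct}
The relation $(\gamma,\Theta,m)\vdash^\alpha_\rho\sq$ is preserved by
increasing $\gamma,\Theta,m,\rho$, or $\delta$, by increasing $\alpha$ or
adding assumptions subject to condition (1), by enlarging the signature, and
by applying $\cas\theta$ to $\sq$. If $\xi\in C^l(\gamma,\Theta)$, the
control $(\gamma,\Theta\cup\{\xi\},m)$ can be replaced by
$(\gamma,\Theta,m+l)$.
\end{lemma}
\begin{proof}
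We use induction on $\alpha$. Substitution changes no depth, index, or rank.
For the rules taken from \G\ it is treated as in \cite[Lemma 4.1.4]{gacek}.
In particular, the premises of a substituted ${\unrhd}\LL$ are, up to
$\approx$, among the original premises. The new rules commute with
substitution because $B_p^\xi$ is closed and has no nominal constants. For
the last claim, use
$C^m(\gamma,\Theta\cup\{\xi\})\subseteq C^{m+l}(\gamma,\Theta)$ and
$m^2+l\le(m+l)^2$.
\end{proof}

\begin{lemma}\label{lem:return}
If $\sq$ is a sequent of \G\ and $(\gamma,\Theta,m)\vdash^\alpha_0\sq$, then
$\sq$ has a cut-free derivation in \G\ of height at most
$\delta+2\cdot\alpha+2$.
\end{lemma}
\begin{proof}
Without cuts, no stage predicate can appear above $\sq$. By induction on
$\alpha$, we omit each $\mathit{rep}$ and replace every other inference by
the same inference of \G, with a contraction to retain the principal formula.
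The side conditions supply the invariant premises.
\end{proof}

\subsection{Embedding the Meta-logic}

We translate derivations one inference at a time. Let
$\Lambda=\omega^{\Omega_n}$.

\begin{lemma}\label{lem:embed}
There is a number $c$, depending only on the definition, for which the
following holds. Let $d\ge d_0$, $\rho=\Omega_n+d+1$, and
$\Lambda+\omega\le\nu\in C^m(0,\emptyset)$.
\begin{enumerate}
\item Consider an inference of \G\ with conclusion $\sq$ and formulas of
depth at most $d$, whose invariant premise, if it has one, has a cut-free
derivation of height at most $\delta$. If
$(0,\emptyset,m)\vdash^\nu_\rho\sq_i^*$ for every premise $\sq_i$, then
$(0,\emptyset,m+cd)\vdash^{\nu+\Lambda+1}_\rho\sq^*$.
\item Let $\sq$ be a sequent of \G\ with $l$ assumptions and formulas of
depth at most $d$. If $(0,\emptyset,m)\vdash^\nu_\rho\sq^*$, then
$(0,\emptyset,m+cd+l)\vdash^{\nu+l+1}_\rho\sq$.
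\end{enumerate}
\end{lemma}
\begin{proof}
We construct labelled derivations and check their control at the end.

\emph{Congruence.} Let $A_1$ and $A_2$ arise from one formula $A$ of depth at
most $d$ by replacing each defined $q$ by $Q_1$ and $Q_2$, respectively.
Suppose that, for all $\vec t$, we can derive $Q_1\vt\lra Q_2\vt$ with label
$\alpha$ if $q$ occurs positively in $A$, and the converse if $q$ occurs
negatively. Then $A_1\lra A_2$ has a derivation with label $\alpha+2d+1$.
Indeed, each connective or quantifier takes one left and one right rule, with
the same instance on both sides. A nominal abstraction takes ${\unrhd}\LL$
and ${\unrhd}\RR$.

\emph{Comparing stages.} Let $|p^\xi|=\omega^{1+\rk(p^\xi\vt)}$. This is a
limit ordinal with $\xi\le|p^\xi|\le\Lambda$. If $p$ is not co-inductive and
$\xi\le\sigma$, we claim that
\[
p\vt\lra p^\xi\vt,\qquad p^\xi\vt\lra p\vt,\qquad p^\xi\vt\lra p^\sigma\vt
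\tag{$\dagger$}
\]
have cut-free derivations with label $|p^\xi|$. If $p$ is co-inductive, we
claim the same with the arrows reversed. We use induction on the rank of
$p^\xi\vt$. The first sequent is an instance of $\mathit{ax}$. For the other
two we apply $\mathit{all}$, whose first premise is an instance of $id$ or
$\mathit{ax}$. For the second sequent, the premise indexed by $\eta<\xi$
follows by $\defR$ from $B_p^\eta\vt\lra B_p\vt$. For the third, it follows
by $\mathit{some}$ from $B_p^\eta\vt\lra B_p^\eta\vt$. By congruence and the
induction hypothesis, both have label $|p^\eta|+2d+1$. The co-inductive case
is the mirror image, with $\defL$ in place of $\defR$.

Congruence now gives $A\lra A^*$, $A^*\lra A$, and $A^*\lra A^*$ with label
$\Lambda+2d+1$, for every formula $A$ of \G\ of depth at most $d$. Part (2)
follows by $l+1$ cuts.

\emph{The inferences.} We have just treated $id$. Contraction needs no step.
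The other core rules and the rules for $\unrhd$ translate to themselves after
weakening.

Let $p$ not be co-inductive. Then $\defR$ translates to $\mathit{cl}$. For
$\defL$ we cut with $p^*\vt\lra B_p^*\vt$. This sequent follows by
$\mathit{all}$. Its first premise comes by $\defL$ from
$B_p\vt\lra B_p^*\vt$, and the premises $B_p^\xi\vt\lra B_p^*\vt$ come from
$(\dagger)$ by congruence. For co-inductive $p$, the rule $\defL$ translates
to $\mathit{cl}$, and $\defR$ to a cut with $B_p^*\vt\lra p^*\vt$, which is
derived dually.

For $\IL$ with invariant $S$, we derive $p^\sigma\vt\lra S^*\vt$ with label
$\nu+|p^\sigma|$, for all $\vec t$, by induction on $\sigma$. Apply
$\mathit{all}$. The first premise $p\vt\lra S^*\vt$ follows from
$S\vt\lra S^*\vt$ by $\IL$, whose side condition we have assumed. For
$\xi<\sigma$, the induction hypothesis, $(\dagger)$, and congruence give
\[B_p^\xi\vt\lra(B_p[S]\vt)^*\]
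with label $\nu+|p^\xi|+2d+1$. We cut this with $(B_p[S]\vt)^*\lra S^*\vt$,
an instance of the translated invariant premise. This completes the
induction. A cut of $p^*\vt\lra S^*\vt$ with the other translated premise
gives $\sq^*$.

For $\CIR$ we derive $S^*\vt\lra p^\sigma\vt$ in the same way. The first
premise of $\mathit{all}$ follows by $\CIR$ from $S^*\vt\lra S\vt$. The
others follow by cutting $S^*\vt\lra(B_p[S]\vt)^*$ with
$(B_p[S]\vt)^*\lra B_p^\xi\vt$.

\emph{The control.} All formulas in the new inferences have depth at most
$d$. Every index, and every $\xi$ used in $\mathit{some}$, is a constant or
has been put into $\Theta$ by an $\mathit{all}$ lower in the derivation.
Every new label is built from these ordinals, $\nu$, and numbers of size
$O(d)$ by a number of operations that depends only on the definition. The
stated controls therefore suffice at every new inference.
\end{proof}

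\section{Upper Bounds for Cut-elimination}\label{sec:upper}

Most cuts in \HH\ can be reduced in the usual manner. The exceptions are cuts
on atoms $p^*\vt$, since $\mathit{cl}$ does not lower the rank. These are
handled by collapsing the label and using the result as an index. We treat
the two kinds in turn and then assemble the bounds.

\subsection{Reducing the Cut Rank}

\begin{lemma}\label{lem:reduce}
Let $A$ be a pure formula of rank at most $\rho$ that is not of the form
$p^*\vt$. If $(\gamma,\Theta,m)\vdash^\alpha_\rho\Gamma\lra A$ and
$(\gamma,\Theta,m)\vdash^\beta_\rho\Gamma,A\lra C$, then
$(\gamma,\Theta,m+3)\vdash^{\alpha\oplus\beta\oplus\beta}_\rho\Gamma\lra C$.
\end{lemma}
\begin{proof}
We use induction on $\alpha\oplus\beta$. If $A\in\Gamma$ or $A$ is $C$, one
of the given derivations suffices.

Suppose that the first derivation ends with a left rule, a cut, or
$\mathit{rep}$, or that $A$ is not principal in the last rule of the second.
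We apply the induction hypothesis to those premises of that rule which
inherit $A$, and reapply the rule. For this the other derivation is weakened
or, in the case of ${\unrhd}\LL$, instantiated. The control is respected
because $m^2+3\le(m+3)^2$.

Otherwise $A$ is principal on both sides. We select premises of the second
derivation as described below and remove $A$ from them by the induction
hypothesis. The resulting labels have the form
$\alpha\oplus\beta'\oplus\beta'$ with $\beta'<\beta$, which leaves room for
two more inferences.
\begin{itemize}
\item If $A$ is a conjunction, disjunction, or implication, we finish with
the usual one or two cuts on its immediate subformulas.
\item If $A$ is $\forall x.D$ or $\exists x.D$, one rule uses a term $t$ and
the other uses $h\,\vec c$. Substitute $\lambda\vec c.t$ for $h$ in the
premise of the latter. As $\lambda\vec c.t$ contains none of $\vec c$, this
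turns $D[h\,\vec c/x]$ into $D[t/x]$, and we cut on that formula.
\item If $A$ is $\nabla x.D$, the two instances of $D$ are equal modulo
$\approx$, and we cut on them.
\item If $A$ is $s\unrhd t$, then it holds. We select the premise of
${\unrhd}\LL$ for the identity substitution and finish with $\mathit{rep}$.
\item If $A$ is $p^\sigma\vt$, one of the rules is $\mathit{all}$ and the
other is not $\mathit{cl}$. If it is $\mathit{ax}$, then the first premise of
$\mathit{all}$, with $A$ removed if present, is $\Gamma\lra C$, and we finish
with $\mathit{rep}$. If it is $\mathit{some}$ with ordinal $\xi$, we select
the premise of $\mathit{all}$ indexed by $\xi$. By Lemma~\ref{lem:struct} its
control can be taken to be $(\gamma,\Theta,m^2+m)$. We finish with a cut on
$B_p^\xi\vt$.
\end{itemize}
The new cut formulas are pure and have rank less than that of $A$. The
control is respected because $m^2+m+3\le(m+3)^2$.
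\end{proof}

\begin{lemma}\label{lem:elim}
Let $\rho$ be finite or greater than $\Omega_n$. If
$(\gamma,\Theta,m)\vdash^\alpha_{\rho+1}\sq$, then
$(\gamma,\Theta,m+3)\vdash^{\omega^\alpha}_\rho\sq$. If $\alpha$ is finite
and $m=\infty$, the label can be taken to be $4^\alpha$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. At a cut of rank $\rho$ we apply
Lemma~\ref{lem:reduce} to the transformed premises and finish with
$\mathit{rep}$. A natural sum of three smaller powers is less than
$\omega^\alpha$, or $4^\alpha$ respectively, and $m^2+6\le(m+3)^2$. Any other
rule is reapplied.
\end{proof}

\subsection{Collapsing Derivations}

\begin{lemma}\label{lem:bound}
Suppose that $(\gamma,\Theta,m)\vdash^\alpha_\rho\sq$ and
$\beta\in C^m(\gamma,\Theta)\cap\Omega_k$. Let $\sq'$ arise by changing some
occurrences of predicates $p^*$ of stratum $k$ to $p^\beta$. Then
$(\gamma,\Theta,m)\vdash^\alpha_\rho\sq'$ in each of the following cases:
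(a) the occurrences are universal; (b) they are existential and
$\alpha\le\beta$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, making the same change in the ancestors of the
occurrences. In case (a), an $\mathit{all}$ that acts on a changed occurrence
loses some premises. In case (b), there is no $\mathit{cl}$ for stratum $k$
because $\alpha<\Omega_k$, every $\mathit{some}$ has $\xi<\alpha\le\beta$,
and $\mathit{ax}$ holds for every index.
\end{proof}

For $-1\le k<n$, call a sequent \emph{$k$-bounded} if its stage predicates
belong to strata at most $k+1$, and those with index $\Omega_{k+1}$ occur
only existentially. Such a sequent is also $j$-bounded for $j>k$. By
Definition~\ref{def:strata}, every rule other than cut passes $k$-boundedness
from its conclusion to its premises. Observe that every sequent of \G\ is
$k$-bounded, whatever the polarities of its defined predicates.

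Put $\bar\Omega_k=\Omega_k+1$, except that $\bar\Omega_0=0$ if stratum $0$ is
empty. The next lemma follows the collapsing theorem of \cite{bu92}.

\begin{lemma}\label{lem:collapse}
Let $0\le k<n$ and let $\sq$ be $k$-bounded. Suppose that
$(\gamma,\Theta,m)\vdash^\alpha_\rho\sq$, where $\rho\le\Omega_n+1$,
$\gamma,\rho\in C^m(\gamma,\Theta)$, and $\Theta\subseteq C_k(\gamma)$. Put
$\mu=\omega^{\Omega_n+\rho}$ and $\hat\alpha=\gamma+\omega^{\mu+\alpha}$.
Then $\hat\alpha$ is $k$-normal and
\[(\hat\alpha+1,\Theta,m+6)\vdash^{\psi_k\hat\alpha}_{\bar\Omega_k}\sq.\]
\end{lemma}
\begin{proof}
We have $C^\infty(\gamma,\Theta)\subseteq C_k(\gamma)$ and
$\hat\alpha\in C^{m+5}(\gamma,\Theta)$. Hence $\hat\alpha$ is $k$-normal, and
both $\hat\alpha+1$ and $\psi_k\hat\alpha$ lie in
$C^{m+6}(\hat\alpha+1,\Theta)$. We use a main induction on $\rho$ and a side
induction on $\alpha$, with all other parameters varying. Whenever the side
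hypothesis is applied with the same $k$ and $\gamma$ to a label
$\alpha_0<\alpha$, Lemma~\ref{lem:ord}(2) gives
$\psi_k\hat\alpha_0<\psi_k\hat\alpha$.

Except in the following cases, we apply the side hypothesis to the premises
and reapply the last rule. This includes $\mathit{cl}$ for strata at most
$k$, since $\psi_k\hat\alpha>\Omega_k$. It also includes cuts of rank less
than $\bar\Omega_k$, whose premises are $k$-bounded.

\emph{The rule $\mathit{all}$.} The principal occurrence is universal, so its
index satisfies $\sigma\in C_k(\gamma)\cap\Omega_{k+1}=\psi_k\gamma$. Every
$\xi<\sigma$ is therefore in $C_k(\gamma)$. The side hypothesis applies with
$\Theta\cup\{\xi\}$, and we reapply the rule.

\emph{The rule $\mathit{some}$.} Likewise
$\xi<\psi_k\gamma\le\psi_k\hat\alpha$, so the rule can be reapplied.

\emph{The rule $\mathit{cl}$ for stratum $k+1$.} The side hypothesis gives
the premise a label $\beta=\psi_k\hat\alpha_0<\Omega_{k+1}$. By
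Lemma~\ref{lem:bound}(b) we may change $B_p^*\vt$ to $B_p^\beta\vt$. We infer
$\sq$ by $\mathit{some}$ with label $\beta+1$ and control
$(\hat\alpha_0+1,\Theta,m^2+7)$, and finish with $\mathit{rep}$.

\emph{A cut on a formula $A$ of rank $r\ge\bar\Omega_k$.} We may assume that
both premises have the label $\alpha_0<\alpha$. Put
$\gamma_1=\hat\alpha_0+1$ and $\gamma_2=\gamma_1+\omega^{\mu+\alpha_0}+1$. We
claim that
\[(\gamma_2,\Theta,m^2+13)\vdash^{\beta'}_{\rho'}\sq\tag{$\ddagger$}\]
for some $\beta'<\Omega_n$ and some $\rho'<\rho$ in
$C^{m^2+13}(\gamma_2,\Theta)$. Since $r\le\Omega_n$, there is a $j$ with
$k\le j<n$ for which one of two cases holds.
\begin{itemize}
\item $\bar\Omega_j\le r<\Omega_{j+1}$. Both premises are $j$-bounded. The
side hypothesis for $j$ gives them labels below $\Omega_{j+1}$ and cut rank
$\bar\Omega_j\le r$. Lemma~\ref{lem:reduce} gives $(\ddagger)$ with
$\rho'=r$, which lies in $C^{m^2+4}(\gamma,\Theta)$.
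\item $r=\Omega_{j+1}$. Then $A$ is $p^*\vt$ with $p$ in stratum $j+1$. The
premise in which $A$ is existential is $j$-bounded. The side hypothesis for
$j$ gives it the label $\beta=\psi_j\hat\alpha_0$ and the control
$(\gamma_1,\Theta,m^2+6)$. By Lemma~\ref{lem:bound}(b) we change $A$ to
$p^\beta\vt$ in it. We raise the control of the other premise to the same
triple and make the same change by Lemma~\ref{lem:bound}(a). That premise is
now $j$-bounded. The side hypothesis for $j$ and $\gamma_1$ gives it a label
below $\Omega_{j+1}$ and the control $(\gamma_2,\Theta,m^2+12)$. A cut gives
$(\ddagger)$ with $\rho'=\rk(p^\beta\vt)+1$, for which
$\bar\Omega_j\le\rho'<\Omega_{j+1}$.
\end{itemize}
Now apply the main hypothesis for $k$ to $(\ddagger)$. This yields
$(\alpha'+1,\Theta,m^2+19)\vdash^{\psi_k\alpha'}_{\bar\Omega_k}\sq$ for the
$k$-normal ordinal
\[\alpha'=\gamma_2+\omega^{\omega^{\Omega_n+\rho'}+\beta'}.\]
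As $\omega^{\Omega_n+\rho'}+\beta'<\mu$, the ordinal $\alpha'$ is $\gamma$
followed by finitely many summands less than $\omega^{\mu+\alpha}$. Thus
$\alpha'<\hat\alpha$ and $\psi_k\alpha'<\psi_k\hat\alpha$. Since
$m^2+19\le(m+6)^2$, we can finish with $\mathit{rep}$.
\end{proof}

\subsection{Derivations of Finite Height}

In this subsection $\lambda=0$. The natural numbers in $T^m$ are exactly
those up to $2^m$. We use this to collapse once more, from countable ordinals
to numbers. Let $E(M)$ be the result of applying $x\mapsto4^x$ to $M+1$ a
total of $d_02^M+M+1$ times. For countable $a\in T$ and finite $m$, define
$F(a,m)=E(M)$, where
\[M=\max\bigl(\{m\}\cup\{F(b,F(b,2m^2))\mid b<a,\ b\in T^{2m^2}\}\bigr).\]
This is a recursion along the ordering of $T$ with primitive recursive data.
The theory $\ID_n$ proves transfinite induction up to each countable
$a\in T$. For $n=0$ this is Gentzen's theorem on the ordinals below
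$\varepsilon_0$. For $n\ge1$ see \cite{bp} and the remark after
Lemma~\ref{lem:wo}. Hence $m\mapsto F(a,m)$ is provably total in $\ID_n$ for
each fixed $a$.

\begin{lemma}\label{lem:fincollapse}
Let $\sq$ be $(-1)$-bounded and $(e_0,\emptyset,m)\vdash^a_{\omega+1}\sq$,
with $a$ countable and $m$ finite. Then
$(e_0,\emptyset,\infty)\vdash^{F(a,m)}_0\sq$.
\end{lemma}
\begin{proof}
We use induction on $a$, with $M$ as above. If the last rule is
$\mathit{all}$, its index is finite and hence at most $2^m$. Each smaller
$\xi$ then lies in $T^m$. So by Lemma~\ref{lem:struct}, whatever the last
rule, its premises can be given the control $(e_0,\emptyset,2m^2)$. A
$(-1)$-bounded premise with label $b$ therefore has a cut-free derivation
with label $F(b,2m^2)$, and $2m^2\le F(b,2m^2)\le M$.

A rule other than $\mathit{cl}$ and cut is reapplied with label $2^M+1$. For
$\mathit{cl}$ we use Lemma~\ref{lem:bound}(b) with $\beta=M$ and then
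$\mathit{some}$. The premises of a cut of finite rank are $(-1)$-bounded.

For a cut on $p^*\vt$, assume that both premises have label $b$ and put
$\beta=F(b,2m^2)$. The induction hypothesis and Lemma~\ref{lem:bound}(b)
change the cut formula to $p^\beta\vt$ in the premise where it is
existential. We give the other premise the control $(e_0,\emptyset,\beta)$
and apply Lemma~\ref{lem:bound}(a). By the induction hypothesis it then has a
cut-free derivation with label $F(b,\beta)\le M$.

For either kind of cut, we are left with one cut between cut-free derivations
with labels at most $M$. Its formula has depth at most $M$ and indices at
most $2^M$, and so has rank at most $d_02^M+M$. Repeated use of
Lemma~\ref{lem:elim} gives the label $E(M)$.
\end{proof}

\begin{theorem}\label{thm:finite}
Consider a definition with $n+1$ strata, where $n\ge0$. Every sequent with a
derivation of finite height in \G\ has a cut-free derivation of finite
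height. Moreover, for each $d$ there is a provably total function $f$ of
$\ID_n$ with the following property. If a sequent with at most $h$
assumptions has a derivation of height at most $h$ whose formulas have depth
at most $d$, then it has a cut-free derivation of height at most $f(h)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:prune} it suffices to prove the second statement, and we
may take $d\ge d_0$. Number the strata from $0$ to $n$. Consider a derivation
of $\sq$ as described, and suppose that its invariant premises have cut-free
derivations of height at most $\delta$.

Lemma~\ref{lem:embed} gives a derivation of $\sq$ in \HH\ with label
$\Lambda\cdot\omega$, cut rank $\Omega_n+d+1$, and control
$(0,\emptyset,O(h))$. Apply Lemma~\ref{lem:elim} $d$ times and then, if
$n\ge1$, Lemma~\ref{lem:collapse} with $k=0$. We get
$(e_0,\emptyset,c'h)\vdash^a_{\omega+1}\sq$, where the countable ordinal $a$
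and the number $c'$ depend only on $d$ and the definition. By
Lemmas~\ref{lem:fincollapse} and~\ref{lem:return}, $\sq$ has a cut-free
derivation in \G\ of height at most $\delta+2F(a,c'h)+2$.

Invariant premises have one assumption and derivations of smaller height.
Induction on the height therefore shows that $f(h)=h\cdot(2F(a,c'h)+2)$ has
the required property.
\end{proof}

\subsection{Derivations of Infinite Height}

\begin{theorem}\label{thm:upper}
Consider a definition with $n\ge1$ strata and a countable limit ordinal
$\lambda$. Every sequent with a derivation in \G\ of height less than
$\omega+\lambda$ has a cut-free derivation of height less than
$\kappa_n(\lambda)$.
\end{theorem}
\begin{proof}
Number the strata from $1$ to $n$, so that $\bar\Omega_0=0$. We omit the
control $(0,\emptyset,\infty)$.

Suppose first that $\sq$ has a derivation of finite height. By
Lemma~\ref{lem:prune} we may assume that its formulas have bounded depth. By
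Theorem~\ref{thm:finite} its invariant premises meet the side condition for
$\delta=\omega$. Finitely many rounds of Lemmas~\ref{lem:embed}(1)
and~\ref{lem:elim} give $\vdash^{e_0}_{\Omega_n+1}\sq^*$.

We now show by induction on $\xi<\lambda$ that, if $\sq$ has a derivation of
height $\omega+\xi$, then
\begin{itemize}
\item[(i)] $\vdash^{e_{\xi+1}}_{\Omega_n+1}\sq^*$ holds for
$\delta=\psi_0e_{\xi+1}$, and
\item[(ii)] $\sq$ has a cut-free derivation in \G\ of height less than
$\psi_0e_{\xi+2}$.
\end{itemize}
Each premise of the last inference has finite height or height $\omega+\eta$
with $\eta<\xi$. Its translation can thus be given the label $e_\xi$, and the
premise itself has a cut-free derivation of height at most $\delta$. The
formulas in a single inference have bounded depth, say at most $d\ge d_0$.
Lemma~\ref{lem:embed}(1) with $\nu=e_\xi$, followed by $d$ uses of
Lemma~\ref{lem:elim}, gives a label below the next $\varepsilon$-number. This
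proves (i).

In the same way, Lemmas~\ref{lem:embed}(2) and~\ref{lem:elim} give
$\vdash^\alpha_{\Omega_n+1}\sq$ for some $\alpha<e_{\xi+2}$.
Lemma~\ref{lem:collapse} with $k=0$ gives a cut-free derivation in \HH\ with
label $\psi_0\hat\alpha$, where $\hat\alpha<e_{\xi+2}$ is $0$-normal. Both
$\delta$ and $\psi_0\hat\alpha$ are less than the $\varepsilon$-number
$\psi_0e_{\xi+2}$, so Lemma~\ref{lem:return} proves (ii). Finally,
$\psi_0e_{\xi+2}<\psi_0e_\lambda$.
\end{proof}

\section{Optimality of the Bounds}\label{sec:lower}

To show that the bounds are attained, we interpret arithmetic with the
$\omega$-rule in \G. We then give low derivations showing that the ordinals
below $\kappa_n(\lambda)$ are accessible, and observe that cut-free
derivations of these facts must be high.

\subsection{Arithmetic within the Meta-logic}

Fix a base type $\iota$ other than $o$. We represent numbers by the Church
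numerals $\bar m$ of type $(\iota\to\iota)\to\iota\to\iota$, with the usual
terms for successor, sum, and product. As in undecidability proofs for
higher-order unification \cite{dowek}, the numerals are picked out by an
equation. Let $N\,x$ be
\[(\lambda f\lambda y.\,x\,f\,(f\,y))=(\lambda f\lambda y.\,f\,(x\,f\,y)).\]
Every numeral satisfies it. Conversely, write any term of this type as
$\lambda f\lambda y.f^mu$, where $u$ is normal and does not have head $f$.
The equation says that $u[f\,y/y]=f\,u$, which forces $u=y$.

We translate formulas of first-order arithmetic, possibly with additional
unary predicates, by relativizing quantifiers to $N$. We say that a sentence
$A$ \emph{has height $\alpha$} if the translation of $\lra A$ has a
derivation of height at most $\alpha$.

\begin{lemma}\label{lem:arith}
\begin{enumerate}
\item If every $A(\bar m)$ has height $\alpha$, then $\forall x.A(x)$ has
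height $\alpha+3$.
\item A sequent of sentences that is provable in intuitionistic predicate
logic with equality has a translation with a derivation of finite height.
\item Every true arithmetical sentence has finite height.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use $\forall\RR$, ${\supset}\RR$, and ${\unrhd}\LL$. Every solution of
$N\,x$ maps $x$ to a numeral.

(2) This is the usual relativization of a proof. It needs the closure of $N$
under the arithmetical operations and the laws of equality. These follow in
finite height from ${\unrhd}\LL$, ${\unrhd}\RR$, and $id$.

(3) By induction on $A(\vec x)$, there is one finite bound on the heights of
derivations of $\lra A(\vec m)$ for all true numerical instances and of
$A(\vec m)\lra\bot$ for all false ones. A true equation holds and a false one
has no solution. A quantifier is treated by a witness or by ${\unrhd}\LL$ as
in (1).
\end{proof}

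\subsection{The Accessibility Predicates}

Let $n\ge1$ and let $\lambda$ be recursive. We identify the members of $T$
with the codes of their terms, and let $a,b,c$ range over $T$. For $j<n$, let
$K_j(a)$ be the set of subterms $\psi_jb$ of $a$ that are not inside any
$\psi_i$ with $i\le j$. We use the abbreviations
\begin{align*}
M_k\,a&:=a\in T\land\textstyle\bigwedge_{j<k}\forall c.\,(c\in K_j(a)\supset W_j\,c)
&&(k\le n),\\
A[a]_k&:=\forall b.\,(b<a\land M_k\,b\supset A(b)),\\
\Prog_k(A)&:=\forall a.\,(M_k\,a\land A[a]_k\supset A(a)),\\
\TI(b,A)&:=\forall a.\,(\Prog_n(A)\land a<b\land M_n\,a\supset A(a)).
\end{align*}
The definition $\mathcal D_{n,\lambda}$ has the $n$ inductive clauses
\[W_k\,a\mueq N\,a\land a<\Omega_{k+1}\land M_k\,a\land W_k[a]_k\qquad(k<n),\]
with arithmetic translated as above. It is strictly stratified.

Let $\Th$ be the intuitionistic theory with the following axioms: all true
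arithmetical sentences, induction on numbers for all formulas, the
equivalence of $W_k\,a$ with $a<\Omega_{k+1}\land M_k\,a\land W_k[a]_k$, and
the scheme $\Prog_k(A)\supset\forall a.(W_k\,a\supset A(a))$.

\begin{lemma}\label{lem:theory}
If a sentence $C$ follows in $\Th$ from a sentence of height
$\alpha\ge\omega+4$, then $C$ has height $\alpha+1$.
\end{lemma}
\begin{proof}
The equivalences have finite height by $\defL$ and $\defR$. An instance of
the last scheme with parameters $\vec z$ has finite height by $\IL$, with the
translation of $\lambda a.\forall\vec z.(\Prog_k(A)\supset A(a))$ as the
invariant. The finitely many induction axioms in a given proof follow
logically from one sentence $\forall x.I(x)$, where $I(x)$ is a conjunction
of formulas
\[\forall\vec z.\,\bigl(A(0)\land\forall y.(A(y)\supset A(y+1))\supset A(x)\bigr).\]
Each $I(\bar m)$ has finite height, so $\forall x.I(x)$ has height
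$\omega+3$. By Lemma~\ref{lem:arith}, $C$ is derivable in finite height from
this sentence and the given one. Two cuts, in that order, complete the proof.
\end{proof}

The next lemma is the well-ordering argument of Gentzen and of Buchholz and
Pohlers \cite{bp}, adapted to $T$. For a constant $b\ge\Omega_n$ put
$b_0=b+1$ and $b_{r+1}=\omega^{b_r}$. Let $P(a)$ be the conjunction, over
$k<n$, of the formulas ``if $a$ is $k$-normal then $W_k(\psi_ka)$.''

\begin{lemma}\label{lem:wo}
Let $A$ be a formula with one free variable.
\begin{enumerate}
\item For each $r$ there is such a formula $A'$ for which $\Th$ proves
$\TI(b,A')\supset\TI(b_r,A)$.
\item For $k<n$, $\Th$ proves that $W_k\,a$ is equivalent to
$M_n\,a\land a<\Omega_{k+1}$.
\item $\Th$ proves $\TI(\Omega_n,A)$ and $\Prog_n(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue in $\Th$. All case distinctions below are arithmetical and hence
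available. Note that $M_k$ holds of a Cantor normal form exactly when it
holds of the exponents.

For $k\le n$, let $A^+(a)$ be
$\forall c.(M_k\,c\land A[c]_k\supset A[c+\omega^a]_k)$. We first show that
$\Prog_k(A)$ implies $\Prog_k(A^+)$. Assume $A^+[a]_k$, $M_k\,c$, and
$A[c]_k$, and let $b<c+\omega^a$ satisfy $M_k$. If $b<c$ we have $A(b)$.
Otherwise $b=c+\omega^{a_1}+\dots+\omega^{a_l}$, where the $a_i<a$ are
exponents of $b$ and therefore satisfy $A^+$. Induction on the partial sums
gives $A[b]_k$, and hence $A(b)$.

(1) Take $k=n$. Each $b_r$ satisfies $M_n$, as does $b$. Thus $\TI(b,A)$
gives $\TI(b_0,A)$. From $\TI(b_r,A^+)$ and $\Prog_n(A)$ we get $A^+(b_r)$,
and so $A[b_{r+1}]_n$. The claim follows by induction on $r$.

(2) Below $\Omega_{k+1}$ the formulas $M_n$ and $M_{k+1}$ agree. If $W_k\,a$
holds, each $c\in K_k(a)$ satisfies $c\le a$ and $M_k\,c$, and hence
$W_k\,c$. This gives $M_{k+1}\,a$.

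For the converse we use induction on $k$ and, within $\Th$, on the size of
the term $a$. If $a=\psi_kb$, then $a\in K_k(a)$ and we are done. If $a$ is
any other $\varepsilon$-number, then $k\ge1$ and $a\le\Omega_k$. By the
hypothesis for $k-1$, the predicate $W_{k-1}$ is the part of $M_k$ below
$\Omega_k$. Induction on $W_{k-1}$ shows that this part is contained in
$W_k$, and $W_k\,\Omega_k$ follows. Finally, let $a$ be a Cantor normal form
whose exponents satisfy $W_k$. Let $Q(x)$ be $x<\Omega_{k+1}\supset W_k\,x$.
We have $\Prog_k(Q)$, hence $\Prog_k(Q^+)$, so the exponents satisfy $Q^+$.
Induction on the partial sums gives $Q[a]_k$, and hence $W_k\,a$.

(3) By (2), the part of $M_n$ below $\Omega_n$ is $W_{n-1}$. So $\Prog_n(A)$
implies $\Prog_{n-1}$ of the formula $W_{n-1}\,x\supset A(x)$, and induction
on $W_{n-1}$ gives $\TI(\Omega_n,A)$.

For $\Prog_n(P)$, assume $M_n\,a$ and $P[a]_n$, and let $a$ be $k$-normal. We
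show by induction on the size of $c$ that $M_k\,c$ and $c\in C_k(a)$ imply
$M_n\,c$. This is immediate for constants and for $\psi_jb$ with $j<k$. For a
Cantor normal form it follows from Lemma~\ref{lem:ord}(4) and the induction
hypothesis. If $c=\psi_jb$ with $j\ge k$, then $M_k\,b$ holds, and
Lemma~\ref{lem:ord}(4) gives $b<a$ and $b\in C_k(a)$. So we have in turn
$M_n\,b$, $P(b)$, $W_j\,c$, and $M_n\,c$.

Every $c<\psi_ka$ lies in $C_k(a)$, so (2) now gives $W_k[\psi_ka]_k$. Also
$M_k(\psi_ka)$ holds, since $K_j(\psi_ka)=K_j(a)$ for $j<k$. Thus
$W_k(\psi_ka)$.
\end{proof}

When $\lambda=0$, the lemma yields $W_0(\psi_0b_r)$ for $b=\Omega_n$ and each
$r$, and these ordinals are cofinal in $T\cap\Omega_1$. The arithmetical
facts that it uses are then true universal statements about primitive
recursive operations on terms. Adding such statements to $\ID_n$ does not
change its provably total functions. This confirms what was claimed about $F$
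before Lemma~\ref{lem:fincollapse}.

\subsection{The Lower Bounds}

\begin{lemma}\label{lem:high}
For $a\in T\cap\Omega_1$, every cut-free derivation of $\lra W_0\,a$ has
height at least $a$.
\end{lemma}
\begin{proof}
Define $\alpha$-truth classically for formulas built from equations and $W_0$
without $\nabla$. Equations are true if they hold, quantifiers range over all
terms, open or closed, and $W_0\,t$ is true if $t$ is the numeral of an
ordinal less than $\alpha$. This notion is invariant under $\approx$, and it
gives translated arithmetical sentences their standard meaning.

Suppose that $\Gamma$ consists of true formulas without $W_0$, and that $W_0$
is never to the left of an implication in $C$. We show by induction on
$\alpha$ that, if $\Gamma\lra C$ has a cut-free derivation of height at most
$\alpha$, then $C$ is $\alpha$-true. Neither $\defL$ nor $\IL$ can be the
last rule. For $\forall\RR$ and $\exists\LL$ we substitute the relevant term
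into the premise derivation, which does not increase its height. For
${\unrhd}\LL$ the equation holds, and we use the premise for the identity
substitution. For $\defR$, the body of $W_0\,t$ is $\beta$-true for some
$\beta<\alpha$. So $t$ denotes a countable member of $T$ whose predecessors
in $T$ are all less than $\beta$. Since $T\cap\Omega_1$ is an ordinal, this
member is at most $\beta$. The other cases are immediate.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge1$ and let $\lambda$ be a recursive limit ordinal. Over the strictly
stratified definition $\mathcal D_{n,\lambda}$, for every
$\beta<\kappa_n(\lambda)$ there is a sequent that has a derivation of height
less than $\omega+\lambda$ and no cut-free derivation of height at most
$\beta$.
\end{theorem}
\begin{proof}
Put $h_\xi=\omega+4+4\cdot\xi$. We show by induction on $\xi<\lambda$ that
$\TI(e_\xi,A)$ has height $h_{\xi+1}$ for every $A$ with one free variable.

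For each $a<e_\xi$ there are $r$ and
$b\in\{\Omega_n\}\cup\{e_\eta\mid\eta<\xi\}$ with $a<b_r$. By
Lemma~\ref{lem:wo}, the instance of $\TI(e_\xi,A)$ at $a$ is provable in
$\Th$ or follows in $\Th$ from one sentence $\TI(e_\eta,A')$ with $\eta<\xi$.
That sentence has height $h_\xi$ by the induction hypothesis. Instances at
numbers that do not code such an $a$ are provable in $\Th$. By
Lemma~\ref{lem:theory} all instances have height $h_\xi+1$. By
Lemma~\ref{lem:arith}(1), $\TI(e_\xi,A)$ has height $h_\xi+4=h_{\xi+1}$.

Now take $A=P$. The constant $e_\xi$ satisfies $M_n$ and is $0$-normal, and
$\Th$ proves $\Prog_n(P)$. Hence $W_0(\psi_0e_\xi)$ has height
$h_{\xi+1}+1<\omega+\lambda$. By Lemma~\ref{lem:high}, its cut-free
derivations have height at least $\psi_0e_\xi$. These ordinals are cofinal in
$\kappa_n(\lambda)$, because $C_0(e_\lambda)$ is the union of the sets
$C_0(e_\xi)$.
\end{proof}

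The case $\xi=0$ shows how abrupt the passage to infinite heights is. Finite
heights remain finite, while a derivation of height $\omega+9$ can already
require a cut-free height of $\psi_0e_0$, the ordinal of $\ID_n$.

It remains to treat finite heights. We use the known fact that $\ID_n$ proves
the same $\Pi^0_2$ sentences as the intuitionistic theory of $n$ times
iterated strictly positive inductive definitions \cite{bfps}; see also
\cite{at}. For $n=0$ the latter theory is Heyting arithmetic.

\begin{theorem}\label{thm:finlower}
Let $n\ge0$ and let $f$ be provably total in $\ID_n$. There are a strictly
stratified definition with $n+1$ strata and sequents $\lra A_l$, for
$l\ge1$, that have derivations of height $O(l)$ with formulas of bounded
depth, but whose cut-free derivations have height at least $f(l)$.
\end{theorem}
\begin{proof}
Let $R(x,y)$ say that $y$ codes a computation of $f(x)$, under a coding for
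which $y\ge f(x)$. The intuitionistic theory proves
$\forall x\exists y.R(x,y)$ and refutes each false numerical instance of $R$.

Place the clause $\nat\,x\mueq x=\bar0\lor\exists y.(x=s\,y\land\nat\,y)$ in
the lowest stratum, where $s$ is the successor term. Relativize quantifiers
to $\nat$ instead of $N$, and turn the finitely many inductive definitions
that are used into inductive clauses in $n$ further strata. The rule $\IL$
gives $\nat\,x\lra N\,x$, so the universal axioms of arithmetic have finite
height by Lemma~\ref{lem:arith}(3). The same rule gives, in finite height,
the induction axioms and the closure of $\nat$ under sum and product. The
axioms for the other predicates are treated as in Lemma~\ref{lem:theory}.
Hence every theorem that uses only these predicates has a translation of
finite height.

Take such a derivation of $\forall x\exists y.R(x,y)$, with formulas of
bounded depth by Lemma~\ref{lem:prune}. Since $\lra\nat\,\bar l$ has a
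derivation of height $O(l)$, so does the translation $A_l$ of
$\exists y.R(\bar l,y)$. A cut-free derivation of $\lra A_l$ ends with
$\exists\RR$ and $\land\RR$. It therefore contains derivations of
$\lra\nat\,t$ and $\lra R(\bar l,t)$ for some $t$. The first uses right rules
only, so $t$ is the numeral of a number no greater than its height. As \G\ is
consistent, the second shows that $R(\bar l,t)$ is true. This number is thus
at least $f(l)$.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Logics of Definitions}

Cut-elimination for \G\ is proved in \cite{gacek,gmn}, building on \cite{tm}.
Later work has mainly sought to enlarge the class of definitions. Tiu
\cite{tiu} proves consistency when the level of an atom may depend on its
arguments. Guermond and Nadathur \cite{gn} add induction to that setting, and
Guermond \cite{guermond} adds $\nabla$. Baelde and Nadathur \cite{bn} prove
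strong normalization for a natural deduction system with monotone fixed
points and recursive definitions, without $\nabla$ or nominal abstraction.
These papers admit definitions that we do not. None of them determines the
heights of cut-free derivations.

\subsection{Ordinal Analysis}

The collapsing argument and the well-ordering proof come from the analysis of
iterated inductive definitions \cite{bfps,bu92,bp}. Rathjen and Valencia
Vizca\'{\i}no \cite{rv} use $\varepsilon$-numbers above $\Omega_1$, indexed
by a well-order, to analyze $\omega$-models of bar induction. Bounding
numerical information along an infinitary derivation is an idea of Buchholz
and Wainer \cite{bw} and of Weiermann \cite{weiermann}.
Lemma~\ref{lem:prune} is in the spirit of Parikh's bound on the complexity of
formulas in short proofs \cite{parikh}.

Akiyoshi and Mints \cite{am} obtain cut-elimination for arbitrary
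end-sequents of a subsystem of analysis by an ordinal-free extension of
Buchholz's $\Omega$-rule. Terui \cite{terui} shows that cut-elimination for
parameter-free fragments of second-order logic is equivalent to the
$1$-consistency of the theories $\ID_n$. His result is the closest relative
of Theorems~\ref{thm:finite} and~\ref{thm:finlower}, although it concerns
finite derivations in a different logic. Our passage from $A$ to $A^*$ and
back is a syntactic counterpart of the main lemma in the semantic
cut-elimination proofs of Maehara and Okada, for which see \cite{terui}.

\section{Conclusion and Future Work}\label{sec:future}

We have determined the worst-case cost of cut-elimination in \G\ for each
number of strata, at finite heights and at every recursive limit threshold.
A particular definition may of course be cheaper than the worst case. Our
lower bounds use only inductive predicates, whereas our upper bounds charge
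equally for all strata. It would be interesting to know how much is saved
when some strata are co-inductive or unmarked. We have also not considered
definitions that interleave induction with co-induction, or whose levels
depend on arguments.

\end{document}
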